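\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\title{\bf On the diffusion--subdiffusion transition in the Anderson chain with random dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lm}{Lemma}[section]
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1.}}
\newcommand{\halmos}{\hfill$\Box$}

\begin{document}
\maketitle

\begin{abstract}
We consider transport in a disordered quantum chain in which a random set of
sites is subject to dephasing. We prove that there is a critical density of
such sites. Above it Fick's law holds, and below it the resistance grows as a
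power of the length larger than one. The critical density, the power, the tail
of the resistance and the spreading exponent of a single particle are all
determined by one convex function, which describes the large deviations of a
stretch without dephasing.
\end{abstract}

\section{Introduction}

Let free fermions hop on the sites $1,\dots,L$ in an i.i.d.\ random potential.
Particles enter at site $1$ and leave at site $L$. Each site, independently, is
left alone with probability $p$ and is subject to dephasing with probability
$1-p$. The resistance $R_L$ is the reciprocal of the stationary current. The
question is how fast $R_L$ grows with $L$.

The two extreme cases behave in opposite ways. For $p=1$ the chain is an
Anderson insulator and $R_L$ grows exponentially. For $p=0$ dephasing destroys
localization and $R_L$ is of order $L$. See \v Znidari\v c (2010) for the exact
solution without a potential, and \v Znidari\v c and Horvat (2013) for the
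disordered chain.

Taylor and Scardicchio (2021) introduced the intermediate case as a microscopic
test of the Griffiths picture of Agarwal et al.\ (2015), in which rare
insulating stretches make a disordered chain subdiffusive. Their simulations
indicate that $R_L\approx L^\beta$, that $\beta=1$ up to a critical value $p_c$,
that $\beta-1$ starts to grow linearly at $p_c$, and that beyond $p_c$ the
resistance has a power tail of index $1/\beta$. They explained this by assigning
the resistance $e^{n/\xi}$ to a stretch of $n$ sites without dephasing, where
$\xi$ is a localization length. This gives
\begin{equation}\label{naive}
\beta=\max\Big(1,\frac1{\xi\log(1/p)}\Big).
\end{equation}
Turkeshi et al.\ (2022) gave further numerical evidence for the transition.

We know of no earlier proof of either phase for $0<p<1$. The closest rigorous
work is that of De Roeck, Huveneers and Olla (2020) on Hamiltonian chains with
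sparse interactions. They bound the current fluctuations from above and conclude
that transport is slower than diffusive when the interactions are sparse enough.
See also Nachtergaele and Reschke (2021). These bounds are one-sided, so they
identify neither a threshold nor an exponent.

We prove that the transition occurs, and we characterize $p_c$ and $\beta$, for
every strength of the disorder and of the dephasing. The four findings listed
above all hold, the last one on the logarithmic scale. Formula \eqref{naive} is
only a lower bound. At strong uniform disorder it overestimates $p_c$ by the
factor $e$.

There are two obstacles. First, a stretch conducts at all energies at once, so
its resistance is not governed by a single product of random matrices. Joining
two good insulators may create a resonant state between them, and the usual
subadditivity argument is not available. We construct long insulators from short
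ones by a combinatorial stretching which creates no new local spectrum. Second,
one dephasing site does not decouple its two sides, so the stretches are not
resistors in series. We show that the resulting errors do not change the tail
exponent.

Section \ref{model} defines the model and Section \ref{main} contains the
results. Uniform disorder is treated in Section \ref{example}. All proofs are
collected in Section \ref{proofs}.

\section{The model}\label{model}

The model is that of Taylor and Scardicchio (2021), up to constant factors in the
time scale and the rates. Intervals of sites are intervals of integers. We write
$e_x$ for the unit vector at $x$ and $P_x$ for the projection onto it.

\subparagraph*{The Hamiltonian}
Let
\[
(H\psi)(x)=\psi(x-1)+\psi(x+1)+V_x\psi(x),\qquad x\in\Z.
\]
For a matrix $A$ and intervals $I,J$, let $A_{IJ}$ be the submatrix with rows in
$I$ and columns in $J$, and put $A_I=A_{II}$. We drop the index of $H_I$ when the
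interval is clear.

\subparagraph*{Dephasing}
Let $D\subset\Z$ be the set of dephasing sites and $\gamma>0$ the dephasing rate.
A \emph{gap} is a maximal interval of $\Z\setminus D$. Given rates $d_x\ge0$, put
\begin{equation}\label{w}
w_{xy}=\tfrac12(d_x+d_y)\,{\bf 1}(x\ne y),\qquad (w\circ A)_{xy}=w_{xy}A_{xy}.
\end{equation}

\subparagraph*{The driven chain}
Let $L\ge2$ and $\Gamma>0$. Fermions $c_1,\dots,c_L$ with one-particle
Hamiltonian $H_{[1,L]}$ evolve by the Lindblad equation with jump operators
$\sqrt\Gamma c_1^*$, $\sqrt\Gamma c_L$ and $\sqrt\gamma c_x^*c_x$, $x\in D$. The
two-point function $F_{xy}=\langle c_y^*c_x\rangle$ obeys a closed equation. Its
stationary form is
\begin{equation}\label{ness}
i[H,F]+w\circ F=\Gamma(1-F_{11})P_1-\Gamma F_{LL}P_L,
\end{equation}
where $d_x=\gamma{\bf 1}(x\in D)+\Gamma{\bf 1}(x\in\{1,L\})$. We take
\eqref{ness} as the definition of the model. The current is
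$1/R_L=\Gamma(1-F_{11})$.

\subparagraph*{The infinite chain}
On $\Z$ take $d_x=\gamma{\bf 1}(x\in D)$. The density matrix of a particle
started at the origin solves $\dot\rho=-i[H,\rho]-w\circ\rho$ with $\rho(0)=P_0$.
Its position at an exponential time of mean $T$ has the law
\begin{equation}\label{abel}
\pi_T(x)=U_{xx},\qquad U=T^{-1}\int_0^\infty e^{-t/T}\rho(t)\,dt.
\end{equation}

\subparagraph*{Assumptions and conventions}
The variables $V_x$ are i.i.d. Their density $f$ vanishes outside $[-W,W]$ and
satisfies $0<f_-\le f\le f_+<\infty$ on that interval. All spectra therefore lie
in $[-K,K]$, where $K=W+2$. The events $\{x\notin D\}$ have probability
$p\in(0,1)$ and are independent of each other and of the potential.

The norm $\|\cdot\|$ is Euclidean for vectors and Hilbert--Schmidt for matrices.
From now on $A$ denotes a real symmetric matrix. Constants $c,C>0$ may change
from line to line. Unless stated otherwise, they depend only on
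$f,p,\gamma,\Gamma$.

\section{Main results}\label{main}

\subsection{Background results}

We use the following Wegner and Minami estimates from Combes, Germinet and Klein
(2009), Section 2.

\begin{Th}\label{cgk}
Let $V_1,\dots,V_n$ be independent, with densities bounded by $M$. The number $Z$
of eigenvalues of $H_{[1,n]}$ in a given real interval of length $t$ satisfies
$\Exp Z\le Mnt$ and $\Prob(Z\ge k)\le(Mnt)^k/k!$ for every $k\ge1$.
\end{Th}

The next facts can be found in Carmona and Lacroix (1990). For a bounded
non-constant i.i.d.\ potential, the empirical eigenvalue distribution of
$H_{[1,n]}$ converges weakly a.s.\ to a non-random law $\nu$. The function
\[
\lambda(z)=\int\log|z-t|\,\nu(dt)
\]
is the Lyapunov exponent (Thouless formula), and it is strictly positive
(Furstenberg's theorem). If the potential has a density bounded by $M$, then so
does $\nu$ by Theorem \ref{cgk}. Hence $\lambda$ is continuous on $\mathbb C$,
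and for real $E,\eta$,
\begin{equation}\label{lyap}
\lambda(E+i\eta)\ge\lambda(E)\ge-\log(2eM).
\end{equation}
Let $\lambda_*>0$ be the minimum of $\lambda$ on the real line for the density
$f$. It is attained in $[-K,K]$.

We also need a variational formula. It is an analogue of the Dirichlet principle
of Gaudilli\`ere and Landim (2014) for non-reversible Markov chains. With the
conventions $0/0=0$ and $t/0=\infty$ for $t>0$, put
\begin{equation}\label{energy}
\cE(A)=\sum_{x,y=1}^L\Big(w_{xy}A_{xy}^2+\frac{[H,A]_{xy}^2}{w_{xy}}\Big).
\end{equation}

\begin{Lm}\label{dirichlet}
Equation \eqref{ness} has a unique solution, and
\begin{equation}\label{var}
R_L-\frac2\Gamma=\max_A\frac{(A_{11}-A_{LL})^2}{\cE(A)}
=\max_A\{2(A_{11}-A_{LL})-\cE(A)\}.
\end{equation}
\end{Lm}

\subsection{The case of a single gap}

Let $I=[a,b]$, and let $\psi_k$ be real orthonormal eigenvectors of $H_I$. Define
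\[
g(I)=\sum_k\min\{\psi_k(a)^2,\psi_k(b)^2\},\qquad g_n=g([1,n]).
\]
Up to constant factors this is the familiar conductance of a coherent chain with
weak contacts; compare Wu et al.\ (2019).

\begin{Th}\label{gap}
The variables $n^{-1}\log(1/g_n)$ converge to $\lambda_*$ in probability. For
every $s\ge0$ the limit
\begin{equation}\label{Lambda}
\Lambda(s)=\lim_{n\to\infty}n^{-1}\log\Exp(g_n^{-s})
\end{equation}
exists. The function $\Lambda$ is convex, $\Lambda'(0+)=\lambda_*$, and
$s\lambda_*\le\Lambda(s)\le s\log(2K)$. Let $\kappa>0$ be the unique root of
\begin{equation}\label{kappa}
\Lambda(\kappa)=\log(1/p).
\end{equation}
If $\mathcal N$ is independent of the potential and
$\Prob(\mathcal N=n)=(1-p)p^{n-1}$ for $n\ge1$, then
\begin{equation}\label{gaptail}
\Prob(1/g_{\mathcal N}>u)=u^{-\kappa+o(1)},\qquad u\to\infty.
\end{equation}
\end{Th}

Equation \eqref{kappa} is the usual rule for the tail of a geometrically stopped
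sum. For random walks it is contained in Nyrhinen (2015), Lemma 3.2. Here
$\log(1/g_n)$ is not a random walk, and the existence of the limits is the main
point. Define
\[
p_c=e^{-\Lambda(1)}\in(0,1),\qquad \beta=\max(1,1/\kappa).
\]
Then $\kappa>1$ for $p<p_c$, and $\beta>1$ exactly for $p>p_c$. Neither $p_c$ nor
$\beta$ depends on $\gamma$ or $\Gamma$.

\subsection{The case of the driven chain}

\begin{Th}\label{driven}
For every $p\in(0,1)$,
\begin{equation}\label{exponent}
\lim_{L\to\infty}\frac{\log R_L}{\log L}=\beta\quad\mbox{a.s.},
\end{equation}
and for every $\alpha>\beta$,
\begin{equation}\label{tail}
\Prob(R_L>L^\alpha)=L^{1-\kappa\alpha+o(1)},\qquad L\to\infty.
\end{equation}
If $p<p_c$, there is a non-random $\varrho\in(0,\infty)$, independent of
$\Gamma$, such that
\begin{equation}\label{fick}
\lim_{L\to\infty}R_L/L=\varrho\quad\mbox{a.s.}
\end{equation}
\end{Th}

By convexity $\Lambda'(1-)\in(0,\infty)$, so subdiffusion sets in linearly:
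\[
\beta=1+(1+o(1))\frac{p-p_c}{p_c\Lambda'(1-)},\qquad p\downarrow p_c.
\]
A typical gap corresponds to $\xi=1/\lambda_*$. With this choice the right side
of \eqref{naive} is a lower bound for $\beta$, and it is asymptotic to $\beta$ as
$p\to1$. We do not decide whether $R_L/L$ stays bounded at $p=p_c$, and we obtain
no limit law for $R_L$ when $p>p_c$.

\subsection{The case of the infinite chain}

The dynamical exponent is $1+\beta$, as the Griffiths picture predicts.

\begin{Th}\label{spread}
For almost every $(V,D)$ and every $\theta>0$, as $T\to\infty$,
\[
\pi_T(0)=T^{-\frac1{1+\beta}+o(1)},\qquad
\pi_T\big\{x:\ T^{\frac1{1+\beta}-\theta}\le|x|\le T^{\frac1{1+\beta}+\theta}\big\}\to1.
\]
If $p<p_c$, then $T^{1/2}\pi_T(0)$ stays bounded away from $0$ and $\infty$.
\end{Th}

\section{An example}\label{example}

Let $V_x$ be uniform on $[-W,W]$, as in the simulations of Taylor and Scardicchio
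(2021). We have no closed formula for $\Lambda$, but it can be found at strong
disorder.

\begin{Prop}\label{strong}
For every $W>0$ we have $1/(W+5)\le p_c\le e/W$. For fixed $s>0$, as
$W\to\infty$,
\[
\Lambda(s)=\log\frac{(2W)^s}{s+1}+o(1),\qquad\lambda_*=\log(W/e)+o(1).
\]
In particular $p_c=(1+o(1))/W$.
\end{Prop}

Formula \eqref{naive} would put the transition at $e^{-\lambda_*}=(1+o(1))e/W$.
Between the two values the chain is subdiffusive because of gaps with an atypical
potential. The proof exhibits such gaps. Their potential is close to $W$ near the
middle, and elsewhere its density is proportional to $(W-v)^s$.

\section{Proofs}\label{proofs}

We first state five lemmas. Their proofs follow those of the main results.

Let $\chi_I(z)=\det(z-H_I)$ and $\chi_\emptyset=1$. For $H=H_{[1,n]}$, the
three-term recursion and Cramer's rule give
\begin{gather}
e_x=\chi_{[1,x-1]}(H)e_1=\chi_{[x+1,n]}(H)e_n,\label{cyclic}\\
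(z-H)^{-1}_{1x}=\frac{\chi_{[x+1,n]}(z)}{\chi_{[1,n]}(z)},\qquad
(z-H)^{-1}_{xn}=\frac{\chi_{[1,x-1]}(z)}{\chi_{[1,n]}(z)}.\label{green}
\end{gather}
In particular the eigenvalues are simple. For $I=[a,b]$ define a relaxed
conductance by
\[
\tilde g(I)=\min_A\big\{\|[H_I,A]\|^2+\|(A-1)e_a\|^2+\|Ae_b\|^2\big\},\qquad
\tilde g_n=\tilde g([1,n]).
\]
An affine change of $A$ shows that for all $A$ and all real $t,t'$,
\begin{equation}\label{relax}
(t-t')^2\tilde g(I)\le\|[H_I,A]\|^2+\|(A-t)e_a\|^2+\|(A-t')e_b\|^2.
\end{equation}

\begin{Lm}\label{crude}
$1\le1/g_n\le1/\tilde g_n\le(n+2)^2(2K)^n$.
\end{Lm}

Next we encode the potential in a finite alphabet. Fix $\eps\in(0,1)$ and divide
$[-W,W]$ into cells of a common small length $\delta$. Put $\eta=\delta/\eps$ and
$m=\lceil17/\delta\rceil+1$. A \emph{letter} is a sequence of $m$ cells. The
potential on $[1,n]$ determines a word $\omega=\omega_1\cdots\omega_N$ of
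$N=\lfloor n/m\rfloor$ i.i.d.\ letters.

For a word $v$, let $H^v$ be the Hamiltonian whose potential consists of the
midpoints of the cells of $v$. For letters $\sigma,\tau$, let
$\Sigma(\sigma,\tau)$ be the set of $E\in[-K,K]$ such that
$\|(H^{\sigma\tau}-E)\varphi\|\le2\delta$ for some unit vector
$\varphi\in\mathbb C^{2m}$ with $\varphi(1)=\varphi(2m)=0$. Put
\[
\ell(\sigma,E)=\log|\det(E+i\eta-H^\sigma)|,\qquad
S_j(E)=\sum_{k\le j}\ell(\omega_k,E).
\]
Let $\Sigma_j=\Sigma(\omega_j,\omega_{j+1})$ for $0<j<N$, let
$\Sigma_0=\Sigma_N=[-K,K]$, and define
\begin{equation}\label{Phi}
\Phi(\omega)=\inf\big\{\max(S_j(E),S_N(E)-S_j(E)):\ 0\le j\le N,\ E\in\Sigma_j\big\}.
\end{equation}
The two sums measure the decay, towards the two ends, of a state of energy $E$
located near the site $jm$.

\begin{Lm}\label{coding}
There is $C$, depending only on $f$, such that the following holds for every
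$\eps$ and every sufficiently small $\delta$.

{\rm(i)} For large $n$ and all potentials,
$\log(1/\tilde g_n)\le2\Phi(\omega)+C\eps n$.

{\rm(ii)} $\Prob(\log(1/g_n)\ge2\Phi(\omega)-C\eps n\mid\omega)\to1$ as
$n\to\infty$, uniformly in $\omega$.

{\rm(iii)} For any i.i.d.\ potential with a bounded density on $[-W,W]$ and
Lyapunov exponent $\lambda$, we have
$|m^{-1}\Exp\ell(\omega_1,E)-\lambda(E+i\eta)|\le C\eps$ for $|E|\le K$.
\end{Lm}

\begin{Lm}\label{pump}
Fix $\eps$ and $\delta$. Suppose that
$\Prob(\Phi(\omega_1\cdots\omega_N)\ge hN)\ge e^{-aN}$ for infinitely many $N$.
Then for every $\theta>0$ and all large $N$,
\[
\Prob(\Phi(\omega_1\cdots\omega_N)\ge(h-\theta)N)\ge e^{-(a+\theta)N}.
\]
\end{Lm}

The remaining lemmas concern intervals with dephasing. For $I=[a,b]$ let
$D_I=(D\cap I)\cup\{a,b\}$, and put
\[
\cS_I(A)=\|[H_I,A]\|^2+\sum_{x\in D_I}\sum_{y\in I\setminus\{x\}}A_{xy}^2,\qquad
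r(I)=1+\max_A\frac{(A_{aa}-A_{bb})^2}{\cS_I(A)}.
\]
By \eqref{cyclic}, $\cS_I$ vanishes only on multiples of the identity, so
$r(I)<\infty$. For Hilbert--Schmidt $A$ we define $\cS_\Z(A)$ in the same way,
with $D_\Z=D$.

\begin{Lm}\label{series}
{\rm(i)} Let $I$, which is finite or equal to $\Z$, be partitioned into finite
intervals $J$ with end points in $D_I$. Then $\sum_J\cS_J(A_J)\le C\cS_I(A)$. If
$x<y$ are two of the end points, then
\[
(A_{xx}-A_{yy})^2\le C\cS_I(A)\sum_{J\cap[x,y]\ne\emptyset}r(J).
\]

{\rm(ii)} For a gap $G=[a,b]$ there is a real orthogonal projection of the form
$Q_G={\bf 1}_{(-\infty,a-1]}\oplus\Pi_G\oplus0$, with $\Pi_G$ acting on $G$, such
that $[H,Q_G]$ is supported in the rows and columns $a-1,b+1$, and
$\|[H,Q_G]\|^2=2g(G)$.
\end{Lm}

Part (ii) is a version of the splitting into left and right eigenmodes used by
Bernardin and Huveneers (2013) and by De Roeck, Huveneers and Olla (2020).

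Call a bond $\{2j-1,2j\}\subset D$ a \emph{cut}. The cuts divide $\Z$ into
\emph{blocks} $I_j$, numbered so that $0,1\in I_0$. The blocks $I_1,I_2,\dots$,
with their potentials and dephasing sites, are i.i.d.\ up to translation, and
their lengths have exponential tails. The blocks divide $[1,L]$ into pieces. The
first and the last are the \emph{end pieces}. The others are $I_1,\dots,I_{k_L}$,
and $k_L/L$ converges a.s.\ to a positive constant.

\begin{Lm}\label{block}
If $I$ is $I_1$ or an end piece, then $\Prob(r(I)>u)\le u^{-\kappa+o(1)}$ as
$u\to\infty$, uniformly in $L$.
\end{Lm}

\pf{Lemma \ref{dirichlet}}
Let $F$ solve the homogeneous version of \eqref{ness}. Take the real part of the
scalar product of the equation with $F$. This gives $w\circ F=0$ and
$F_{11}=F_{LL}=0$. Hence $Fe_1=0$ and $[H,F]=0$, so $F=0$ by \eqref{cyclic}. Thus
\eqref{ness} has a unique solution, and by uniqueness it is Hermitian. Write it
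as $A+iB$ with $B$ real and antisymmetric. Then
\[
[H,A]=-w\circ B,\qquad [H,B]=w\circ A-\Gamma(1-A_{11})P_1+\Gamma A_{LL}P_L.
\]
The first equation shows that $\cE(A)<\infty$. For real symmetric $X$ with
$\cE(X)<\infty$, the bilinear form of $\cE$ satisfies
\[
\cE(A,X)=\langle w\circ A,X\rangle-\langle B,[H,X]\rangle
=\langle w\circ A-[H,B],X\rangle=\Gamma(1-A_{11})X_{11}-\Gamma A_{LL}X_{LL}.
\]
So $A$ minimizes $\Gamma(1-X_{11})^2+\Gamma X_{LL}^2+\cE(X)$. Taking $X=A$ in the
display shows that the minimum is $\Gamma(1-A_{11})=1/R_L$.

The form $\cE$ vanishes exactly on multiples of the identity, and
$\cE(P_1)<\infty$. Hence the first maximum in \eqref{var} exists and is positive.
Call it $R'$. Minimizing with $X_{11}-X_{LL}=t$ fixed gives
$\Gamma(1-t)^2/2+t^2/R'$, whose minimum over $t$ is $1/(2/\Gamma+R')$. The second
equality in \eqref{var} follows by scaling. \halmos

\pf{Theorem \ref{gap}}
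{\it Step 1.} We prove that the limit \eqref{Lambda} exists. Let $a,h\ge0$, and
suppose that $\Prob(\tilde g_n\le e^{-hn})\ge e^{-an}$ for infinitely many $n$.
Apply Lemma \ref{coding}(i), Lemma \ref{pump} and Lemma \ref{coding}(ii) in this
order, with $\eps$ small. We obtain, for every $\theta>0$ and all large $n$,
\begin{equation}\label{stretch}
\Prob(g_n\le e^{-(h-\theta)n})\ge e^{-(a+\theta)n}.
\end{equation}

Fix $s,\theta>0$, and for the moment define
$\Lambda(s)=\limsup n^{-1}\log\Exp\tilde g_n^{-s}$. By Lemma \ref{crude},
$n^{-1}\log(1/\tilde g_n)$ lies in a fixed interval $[0,C]$. Cover it by finitely
many intervals of length $\theta/s$. The left end point $h\ge0$ of one of them
satisfies
\[
e^{(sh+\theta)n}\,\Prob(\tilde g_n\le e^{-hn})\ge e^{(\Lambda(s)-\theta)n}
\]
for infinitely many $n$. Hence $sh\ge\Lambda(s)-2\theta$, and \eqref{stretch}
gives
\begin{equation}\label{good}
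\Prob(g_n\le e^{-(h-\theta)n})\ge e^{(\Lambda(s)-sh-3\theta)n}
\quad\mbox{for all large }n.
\end{equation}
Thus $\liminf n^{-1}\log\Exp g_n^{-s}\ge\Lambda(s)-(s+3)\theta$. Since
$\tilde g_n\le g_n$, this proves \eqref{Lambda} and also
\begin{equation}\label{same}
\lim_{n\to\infty}n^{-1}\log\Exp\tilde g_n^{-s}=\Lambda(s).
\end{equation}
H\"older's inequality gives convexity, and Lemma \ref{crude} gives
$\Lambda(s)\le s\log(2K)$.

{\it Step 2.} We consider typical gaps. The letter frequencies obey the law of
large numbers, so $S_N(E)/N\to\Exp\ell(\omega_1,E)$ a.s., uniformly in $|E|\le K$.
Also $2\Phi\ge\inf_ES_N(E)$. By \eqref{lyap} and Lemma \ref{coding}(ii),(iii),
$\log(1/g_n)\ge(\lambda_*-C\eps)n$ with probability tending to one. In particular
$\Lambda(s)\ge s\lambda_*$.

For the converse let $\lambda(E_*)=\lambda_*$, and take $\delta$ so small that
$\lambda(E_*+i\eta)\le\lambda_*+\eps$. Write $E_*=v+2\cos t$ with $|v|\le W$. Let
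$\sigma$ be the letter which repeats $m$ times a cell containing $v$. Define
\begin{equation}\label{tent}
\zeta_j(x)=\max\{0,\,1-|x-jm|/(m-1)\}.
\end{equation}
The vector $\varphi(x)=\zeta_1(x)e^{itx}$ satisfies $\|\varphi\|\ge\sqrt m/3$ and
\[
\|(H^{\sigma\sigma}-E_*)\varphi\|\le\delta\|\varphi\|+2\sqrt{2m}/(m-1)
\le2\delta\|\varphi\|.
\]
So $E_*\in\Sigma(\sigma,\sigma)$. Outside an event of probability $e^{-c'n}$,
where $c'=c'(\eps,\delta)>0$, the pair $\sigma\sigma$ occurs at some position $j$
with $|j-N/2|\le\eps N$, and both $S_j(E_*)$ and $S_N(E_*)-S_j(E_*)$ are at most
$(\lambda_*/2+C\eps)n$. Here we used Hoeffding's inequality and Lemma
\ref{coding}(iii). Lemma \ref{coding}(i) then gives
$\log(1/g_n)\le(\lambda_*+C\eps)n$, which proves the convergence in probability.
Using Lemma \ref{crude} on the exceptional event, we get
\[
\Lambda(s)\le\max\{s(\lambda_*+C\eps),\ s\log(2K)-c'\}.
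\]
Hence $\Lambda'(0+)=\lambda_*$.

{\it Step 3.} We prove \eqref{gaptail}. For $s<\kappa$ we have
$\Exp g_{\mathcal N}^{-s}<\infty$, which gives the upper bound. For the lower
bound use \eqref{good} with $s=\kappa$, small $\theta$ and
$n=\lfloor\log u/(h-\theta)\rfloor+1$. Since $pe^{\Lambda(\kappa)}=1$,
\[
\liminf_{u\to\infty}\frac{\log\Prob(\mathcal N=n,\ 1/g_n>u)}{\log u}
\ge-\frac{\kappa h+3\theta}{h-\theta}.
\]
The right side tends to $-\kappa$ as $\theta\to0$, because
$\kappa h\ge\log(1/p)-2\theta$. \halmos

\pf{Theorem \ref{driven}}
{\it Step 1.} We prove the lower bounds. Insert
$A=\sum_{x\in D\cap[1,L-1]}{\bf 1}_{[1,x]}$ in \eqref{var}. This gives
$R_L\ge\gamma|D\cap[1,L-1]|/4$, so a.s.
\begin{equation}\label{linear}
R_L\ge cL\quad\mbox{for large }L.
\end{equation}
If $G\subset[2,L-1]$ is a gap, then $w\circ Q_G=0$, and inserting $Q_G$ gives
$R_L\ge\gamma/(4g(G))$. The values $g(G)$ for the successive gaps in $[2,\infty)$
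are independent copies of $g_{\mathcal N}$. Except with exponentially small
probability, the first $\lfloor cL\rfloor$ of these gaps lie in $[2,L-1]$. Now
\eqref{gaptail} yields the lower bound in \eqref{tail}. With the Borel--Cantelli
lemma it also yields
\begin{equation}\label{best}
\min_{G\subset[2,L-1]}g(G)\le L^{-1/\kappa+o(1)}\quad\mbox{a.s.}
\end{equation}
This and \eqref{linear} prove the lower bound in \eqref{exponent}.

{\it Step 2.} We prove the upper bounds. Since $\cS_{[1,L]}\le C\cE$, Lemmas
\ref{dirichlet} and \ref{series} give
\begin{equation}\label{upper}
R_L\le C\sum_Jr(J),
\end{equation}
where $J$ runs over the pieces of $[1,L]$. Let $0<s<\kappa$. By Lemma
\ref{block}, $\Exp r(I_1)^s<\infty$, and a.s.\ the end pieces have
$r(J)\le L^{1/s}$ for large $L$. If also $s\le1$, then a.s.
\begin{equation}\label{sum}
\sum_{j\le n}r(I_j)\le\Big(\sum_{j\le n}r(I_j)^s\Big)^{1/s}=O(n^{1/s}),
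\end{equation}
the sums starting at $j=1$. This completes the proof of \eqref{exponent}.

For \eqref{tail}, take $\alpha'\in(\beta,\alpha)$, $s=1/\alpha'$ and
$u=L^{\alpha'}$. The probability that $r(J)>u$ for an end piece or for one of
$I_1,\dots,I_L$ is at most $L^{1-\kappa\alpha'+o(1)}$. Outside this event,
$R_L>L^\alpha$ forces $Y=\sum_{j=1}^L\min(r(I_j)/u,1)$ to exceed
$cL^{\alpha-\alpha'}-2$, by \eqref{upper}. But
\[
\Exp e^Y\le\exp\big(2Lu^{-s}\Exp r(I_1)^s\big)=O(1),
\]
so the probability of this decays faster than any power of $L$. Let
$\alpha'\uparrow\alpha$.

{\it Step 3.} We prove \eqref{fick}. Now $\kappa>1$, so $\Exp r(I_1)<\infty$. Let
$I=[a,b]$ be a union of consecutive blocks. Define $\cE_I$ by \eqref{energy},
using $H_I$ and the weights of the infinite chain, and put
\[
\hat\cE_I(A)=\cE_I(A)+\frac4\gamma\sum_{x\in\{a,b\}}\sum_{y\ne x}A_{xy}^2,\qquad
\hat R(I)=\sup_A\{2(A_{aa}-A_{bb})-\hat\cE_I(A)\}.
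\]
Lemma \ref{series} gives $0\le\hat R(I)\le C\sum_{I_j\subset I}r(I_j)$.

Let $I'$ be another such union, starting at $b+1$. Take $A$ on $I$ and $A'$ on
$I'$, and add a multiple of the identity to $A'$ so that $A'_{b+1,b+1}=A_{bb}$.
The commutator $[H,A\oplus A']$ agrees with $[H_I,A]$ and $[H_{I'},A']$ on the two
diagonal submatrices. Up to transposition, its other non-zero entries are
$A_{by}$ at $(b+1,y)$ for $y<b$, and $-A'_{y,b+1}$ at $(y,b)$ for $y>b+1$. The
weights there are at least $\gamma/2$. Hence
$\hat\cE_{I\cup I'}(A\oplus A')\le\hat\cE_I(A)+\hat\cE_{I'}(A')$, and
\[
\hat R(I\cup I')\ge\hat R(I)+\hat R(I').
\]
Put $\hat R_L=\hat R(I_1\cup\dots\cup I_{k_L})$. By the subadditive ergodic
theorem of Kingman (1973), $\hat R_L/L$ converges a.s.\ to a finite constant
$\varrho$, which does not involve $\Gamma$. The same gluing, with multiples of
the identity on the end pieces, shows that $R_L\ge\hat R_L$.

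For the converse, let $A$ attain the second maximum in \eqref{var}. Then
$A_{11}-A_{LL}=\cE(A)=R'$, where $R'=R_L-2/\Gamma$. Let $q=\lfloor\sqrt L\rfloor$.
Choose $\{a-1,a\}$ among the first $q$ cuts in $[1,L]$, and $\{b,b+1\}$ among the
last $q$, so that the squares of the off-diagonal entries of $A$ in these four
rows add up to at most $CR'/q$. Put $I=[a,b]$. The matrices $[H_I,A_I]$ and
$[H,A]_I$ differ only off the diagonal in the rows and columns $a,b$, and the
difference consists of entries from the rows $a-1,b+1$ of $A$. Therefore
$\hat\cE_I(A_I)\le(1+o(1))R'$.

The sum of $r(J)$ over the first $q+1$ and the last $q+1$ pieces is a.s.\ $o(L)$,
by the strong law and Step 2. Lemma \ref{series} and \eqref{linear} thus give
$A_{aa}-A_{bb}=(1+o(1))R'$. Since $\hat R$ is superadditive and non-negative,
$\hat R_L\ge\hat R(I)\ge(1-o(1))R'$. This proves \eqref{fick}, and $\varrho>0$ by
\eqref{linear}. \halmos

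\pf{Theorem \ref{spread}}
The operator $U$ in \eqref{abel} is non-negative, has trace one and satisfies
\begin{equation}\label{resolvent}
U+T(i[H,U]+w\circ U)=P_0.
\end{equation}
Taking the scalar product with $U$ gives
\begin{equation}\label{balance}
\|U\|^2+T\sum_{x,y}w_{xy}|U_{xy}|^2=\pi_T(0).
\end{equation}
By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{inner}
\pi_T([-n,n])^2\le(2n+1)\pi_T(0).
\end{equation}

We bound $\pi_T(0)$ by an argument of Nash type. Write $U=A+iB$. The imaginary
part of \eqref{resolvent} is $[H,A]=-B/T-w\circ B$. So
$\cS_\Z(A)\le C\pi_T(0)/T$ for $T\ge1$, by \eqref{balance}. Let $a$ be the left
end of $I_0$ and put $X=\chi_{[a,-1]}(H_{I_0})$. By \eqref{cyclic},
\[
(A_{I_0}-A_{aa})e_0=[A_{I_0},X]e_a+X(A_{I_0}-A_{aa})e_a.
\]
Hence $(A_{00}-A_{aa})^2\le C'\cS_\Z(A)$, where $C'$ may depend on $I_0$. One of
the right ends $b$ of $I_1,\dots,I_n$ has $A_{bb}\le1/n$. With
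$r_n=\sum_{j=0}^nr(I_j)$, Lemma \ref{series} gives
\[
\pi_T(0)\le1/n+(C'r_n\pi_T(0)/T)^{1/2},\quad\mbox{so}\quad
\pi_T(0)\le2/n+C'r_n/T.
\]
By \eqref{sum}, $r_n\le n^{\beta+o(1)}$. Taking $n=\lceil T^{1/(1+\beta)}\rceil$
we obtain
\begin{equation}\label{return}
\pi_T(0)\le T^{-1/(1+\beta)+o(1)}.
\end{equation}

For large $n$ there is an operator $Q$ with
${\bf 1}_{(-\infty,0]}\le Q\le{\bf 1}_{(-\infty,n]}$ and $w\circ Q=0$, such that
$[H,Q]$ is supported where $w\ge\gamma/2$ and $\|[H,Q]\|^2\le n^{-\beta+o(1)}$.
Indeed, if $\kappa<1$, take $Q_G$ for the gap supplied by \eqref{best}. Otherwise
take the average of ${\bf 1}_{(-\infty,x]}$ over $x\in D\cap[1,n]$. Multiply
\eqref{resolvent} by $Q$, take the trace and use \eqref{balance}:
\begin{equation}\label{outer}
\pi_T((n,\infty))\le1-\tr(QU)=T|\tr([Q,H]U)|
\le C\|[H,Q]\|(T\pi_T(0))^{1/2}.
\end{equation}
By \eqref{return} this tends to zero for $n=\lfloor T^{1/(1+\beta)+\theta}\rfloor$.
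The negative half-line is treated in the same way. Now \eqref{inner} gives the
lower bound for $\pi_T(0)$. Also, \eqref{inner} and \eqref{return} show that the
mass of $\{|x|<T^{1/(1+\beta)-\theta}\}$ tends to zero.

If $p<p_c$, then $r_n=O(n)$ and $\|[H,Q]\|^2=O(1/n)$. So $\pi_T(0)=O(T^{-1/2})$,
and the matching lower bound follows from \eqref{inner} and \eqref{outer} with
$n$ a large multiple of $\sqrt T$. \halmos

\pf{Proposition \ref{strong}}
By \eqref{lyap}, $\lambda_*\ge\log(W/e)$, so $p_c\le e/W$. Suppose more generally
that $V_x/W$ has a fixed bounded density $f_0$ on $[-1,1]$. The ordered
eigenvalues differ by at most $2$ from the ordered values of the potential. Thus
$\nu$, rescaled by $W$, converges weakly to $f_0(v)dv$ as $W\to\infty$, and its
density stays bounded. Consequently
\begin{equation}\label{largeW}
\lambda(Wt)-\log W\to\int\log|t-v|f_0(v)\,dv\quad\mbox{uniformly for }|t|\le2.
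\end{equation}
The case $f_0=1/2$, $t=0$ proves the claim about $\lambda_*$.

We now bound $\Lambda$ from above. Let $a_x$ and $b_x$ be the maxima of
$|\chi_{[1,x]}|$ and $|\chi_{[x+1,n]}|$ on $[-K,K]$, and let $h=(ng_n)^{-1/2}$.
For each $x$, some eigenvector has $\psi_k(x)^2\ge1/n$. By \eqref{cyclic} this
implies $\max(a_{x-1},b_x)\ge h$. If $h>1$, then $b_1\ge h>b_n$, and the last $x$
with $b_x\ge h$ also has $a_x\ge h$. By independence,
\[
\Exp g_n^{-s}\le n^s\Big(1+\sum_x\Exp a_x^s\,\Exp b_x^s\Big).
\]
Hadamard's inequality gives $a_x\le\max_E\prod_{y\le x}(|E-V_y|+3)$, where $E$
runs over the integers in $[-K,K]$, and similarly for $b_x$. Each $|E-V_y|$ is
stochastically smaller than $K-V_y$. So
$\Lambda(s)\le\log\Exp(W+5-V_1)^s$. This gives $p_c\ge1/(W+5)$ and the asymptotic
upper bound.

For the lower bound put $f_1(v)=(s+1)2^{-s-1}(1-v)^s$ on $[-1,1]$ and
$\mu=\int\log(1-v)f_1(v)\,dv$. Fix $\theta'>0$ and a small $\theta>0$, and let
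$f_2$ be the uniform density on $[1-\theta,1]$. Change the measure so that
$V_x/W$ has density $f_2$ in the central letters, those with
$|j-N/2|\le\theta N$, and density $f_1$ elsewhere. Let $\lambda_1,\lambda_2$ be
the corresponding Lyapunov exponents. By \eqref{lyap},
\[
\lambda_1\ge\log W-\log(e(s+1)),\qquad\lambda_2\ge\log W-\log(2e/\theta).
\]
Under the new measure, with probability tending to one, all $S_j(E)$ are within
$\eps n$ of their means, and Lemma \ref{coding}(iii) estimates these means.

Consider twice the maximum in \eqref{Phi} on this event. If $\omega_j$ and
$\omega_{j+1}$ are central, then $\Sigma_j\subset[(1-\theta)W-3,K]$, and we have
the lower bound
\[
S_N(E)\ge n[(1-2\theta)\lambda_1(E)+2\theta\lambda_2(E)-C\eps].
\]
For any other $j$, one of the two sums contains at least $(1/2+\theta)N-2$
letters. The lower bound is then
$n[(1+2\theta)\min(\lambda_1(E),\lambda_2(E))-C\eps]$. Choose $\theta$ small, then
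$W$ large, then $\eps$ small. By \eqref{largeW}, both cases give
\begin{equation}\label{event}
2\Phi(\omega)\ge n(\log W+\mu-\theta').
\end{equation}
The relative entropies of $f_1$ and $f_2$ with respect to the density $1/2$ are
$h_1=s\mu-\log(2^s/(s+1))$ and $\log(2/\theta)$. By the law of large numbers for
the log-likelihood ratio, \eqref{event} has original probability at least
$e^{-n(h_1+\theta')}$ for large $n$, if $\theta$ is small. Lemma \ref{coding}(ii)
now gives $\Lambda(s)\ge s(\log W+\mu-2\theta')-h_1-\theta'$, as required.
\halmos

\pf{Lemma \ref{crude}}
Clearly $g_n\le1$. For $I=[a,b]$, let $\Pi_I$ be the projection onto the
eigenvectors with $|\psi_k(a)|\ge|\psi_k(b)|$. It commutes with $H_I$, and
\begin{equation}\label{proj}
\|(1-\Pi_I)e_a\|^2+\|\Pi_Ie_b\|^2=g(I).
\end{equation}
Thus $\tilde g_n\le g_n$.

We prove the last inequality in a more general form. Let $\Pi$ be the spectral
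projection of $H=H_{[1,n]}$ for a compact real interval $\Omega$. Suppose that
the eigenvalues in $\Omega$ are at distance at least $\Delta$ from the other
eigenvalues. We claim that for every $x$,
\begin{equation}\label{window}
\|\Pi e_x\|\le\tilde g_n^{1/2}(1+1/\Delta)
\sum_{\chi\in\{\chi_{[1,x-1]},\,\chi_{[x+1,n]}\}}
\big(\max_\Omega|\chi|+\max_\Omega|\chi'|\big).
\end{equation}
Let $A$ attain the minimum defining $\tilde g_n$. In the eigenbasis, $[H,A]$ has
entries $(E_j-E_k)A_{jk}$. So $\|\Pi A(1-\Pi)\|\le\tilde g_n^{1/2}/\Delta$. With
$A'=\Pi A\Pi$, both $\|(\Pi-A')e_1\|$ and $\|A'e_n\|$ are therefore at most
$\tilde g_n^{1/2}(1+1/\Delta)$. In the same basis we see that
$\|[A',\chi(H)]\|\le\tilde g_n^{1/2}\max_\Omega|\chi'|$ for every polynomial
$\chi$. For $\chi=\chi_{[1,x-1]}$, \eqref{cyclic} gives
\[
(\Pi-A')e_x=\chi(H)(\Pi-A')e_1-[A',\chi(H)]e_1.
\]
Treat $A'e_x$ in the same way, starting from $e_n$, and add the two bounds. This
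proves \eqref{window}. The lemma is the case $\Omega=[-K,K]$, $\Delta=\infty$,
$x=\lceil n/2\rceil$. \halmos

\pf{Lemma \ref{coding}}
Put $t_0=\eps\delta$ and $t_1=\eta/\eps$, so that $t_1/t_0=\eps^{-3}$. Take
$\delta$ so small that $t_1\le1/2$ and $\log(t_1/t_0)\le\eps\log(1/t_1)$. Write
$H=H_{[1,n]}$ and $\chi=\chi_{[1,n]}$.

{\it Step 1.} We approximate the determinants. Let $|E|\le K$. Deleting one bond
is a perturbation of rank two, so it changes the eigenvalue counting function by
at most two. It therefore changes $\log|\chi_I(E+i\eta)|$ by at most
$4\log((2K+1)/\eta)$. Moving each $V_x$, or $E$, by at most $\delta$ changes this
logarithm by at most $|I|\delta/\eta=\eps|I|$. Since $1/m\le\eps\eta$, we obtain
for large $n$, whenever $|y-jm|\le2m$,
\begin{equation}\label{add}
\begin{split}
\big|\log|\chi_{[1,y]}(E+i\eta)|-S_j(E)\big|&\le C\eps n,\\
\big|\log|\chi_{[y+1,n]}(E+i\eta)|-S_N(E)+S_j(E)\big|&\le C\eps n.
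\end{split}
\end{equation}
Part (iii) follows by taking $y=n$, $j=N$ and letting $n\to\infty$.

{\it Step 2.} We prove (i). We must show that for every $j$ and $E\in\Sigma_j$,
\begin{equation}\label{goal}
\tfrac12\log(1/\tilde g_n)\le\max(S_j(E),S_N(E)-S_j(E))+C\eps n.
\end{equation}
Let $0<j<N$. There is a unit vector $\varphi$, supported within distance $m$ of
$jm$, with $\|(H-E)\varphi\|\le3\delta$. As there are only $n$ eigenvalues, we can
choose $\Omega$ with
\[
[E-6\delta,E+6\delta]\subset\Omega\subset[E-7\delta,E+7\delta]
\]
so that \eqref{window} holds with $\Delta=\delta/(n+1)$. Then
$\|\Pi\varphi\|\ge1/2$, so $\|\Pi e_x\|\ge1/(2\sqrt n)$ for some $x$ in the
support of $\varphi$. Each $\chi_I$ has real zeros. Hence for $t\in\Omega$ and
$|I|\le n$,
\[
|\chi_I(t)|+|\chi_I'(t)|\le(1+n/\eta)|\chi_I(t+i\eta)|
\le(1+n/\eta)e^{7\eps n}|\chi_I(E+i\eta)|.
\]
Now \eqref{window} and \eqref{add} give \eqref{goal}.

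For $j\in\{0,N\}$, let $X=(E+i\eta-H)^{-1}$ and let $A$ attain the minimum
defining $\tilde g_n$. From $X=X(1-A)+X[H,A]X+AX$ and \eqref{green} we get
\[
|\chi(E+i\eta)|^{-1}=|X_{n1}|\le3\tilde g_n^{1/2}/\eta^2.
\]
Again \eqref{add} gives \eqref{goal}.

{\it Step 3.} Let $E_1,\dots,E_n$ be the eigenvalues of $H$. We show that, with
conditional probability tending to one uniformly in $\omega$,
\begin{equation}\label{regular}
|\chi'(E_k)|\ge e^{-C\eps n}|\chi(E_k+i\eta)|\quad\mbox{for all }k.
\end{equation}
Let $Z_k(t)$ be the number of $j\ne k$ with $|E_j-E_k|\le t$. Since $\eta\le1$,
\begin{equation}\label{dip}
\log\frac{|\chi(E_k+i\eta)|}{|\chi'(E_k)|}
\le\frac12\sum_{j\ne k}\log\Big(1+\frac{\eta^2}{(E_j-E_k)^2}\Big)
=\int_0^\infty\frac{\eta^2Z_k(t)}{t(t^2+\eta^2)}\,dt.
\end{equation}

Given $\omega$, the $V_x$ are independent with densities at most
$f_+/(f_-\delta)$. We apply Theorem \ref{cgk} twice. A given interval of length
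$2n^{-3}$ contains two eigenvalues with probability $O(n^{-4})$. A given interval
of length $\delta n^{-1}\log n$ contains more than $C\log n$ eigenvalues with
probability at most $n^{-2}$. Take union bounds over coverings of $[-K,K]$ by such
intervals, overlapping by half their length. With probability tending to one, we
then have for all $k$ that $Z_k(t)=0$ for $t<n^{-3}$, and
$Z_k(t)\le C(nt/\delta+\log n)$ for all $t$. On this event the range $t\le t_0$
contributes at most $C(\eps n+\log^2n)$ to \eqref{dip}.

On $[t_0,t_1]$ we use the argument of Craig and Simon (1983). By \eqref{green},
\[
t\le|\chi(E_k+it)|\le(\sqrt2\,t)^{Z_k(t)+1}(2K+1)^n,
\]
so $Z_k(t)\le Cn/\log(1/t_1)$. By the choice of $\delta$, this range contributes
at most $C\eps n$. The range $t\ge t_1$ contributes at most
$n\eta^2/t_1^2\le\eps n$. This proves \eqref{regular}.

{\it Step 4.} We prove (ii). Fix an eigenvector $\psi=\psi_k$. We claim that there
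are $j\in[0,N]$ and $x$ with
\begin{equation}\label{centre}
E_k\in\Sigma_j,\qquad|x-jm|\le m,\qquad\psi(x)^2\ge1/(72n).
\end{equation}
If at least half of the mass of $\psi^2$ lies outside $[m,(N-1)m]$, this holds
with $j=0$ or $j=N$. Otherwise use the functions \eqref{tent} with $0<j<N$. At
each point of $[m,(N-1)m]$ one of them is at least $1/3$. Also
$(H-E_k)\zeta_j\psi=[H,\zeta_j]\psi$. Hence
\[
\sum_j\|\zeta_j\psi\|^2\ge\frac1{18},\qquad
\sum_j\|(H-E_k)\zeta_j\psi\|^2\le\frac8{(m-1)^2}\le\frac{\delta^2}{36}.
\]
So for some $j$,
\[
\|\zeta_j\psi\|^2-\delta^{-2}\|(H-E_k)\zeta_j\psi\|^2\ge1/(36N),
\]
and this implies \eqref{centre}.

The residues of \eqref{green} at $E_k$ are
\[
\psi(1)\psi(x)=\frac{\chi_{[x+1,n]}(E_k)}{\chi'(E_k)},\qquad
\psi(x)\psi(n)=\frac{\chi_{[1,x-1]}(E_k)}{\chi'(E_k)}.
\]
The moduli of the numerators do not decrease when $E_k$ is replaced by
$E_k+i\eta$. By \eqref{add}, \eqref{regular} and \eqref{centre},
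\[
|\psi(1)|\le e^{-S_j(E_k)+C\eps n},\qquad
|\psi(n)|\le e^{-S_N(E_k)+S_j(E_k)+C\eps n}.
\]
The smaller of the two is at most $e^{-\Phi(\omega)+C\eps n}$. Square and sum over
$k$. \halmos

\pf{Lemma \ref{pump}}
We combine loop erasure with the method of types. Let $M$ be a bound for
$|\ell(\sigma,E)|$ on $|E|\le K$. Fix a large integer $k$, and cut a word of
length $N$ into $k$ segments of length at most $\lceil N/k\rceil$. From each
segment, split off the initial part which ends at the last occurrence of the
first letter, and repeat with the remainder. This writes the word as
\[
v_1\sigma_1v_2\sigma_2\cdots v_q\sigma_q.
\]
Here $\sigma_i$ is a letter, $v_i$ is a word of length at most $N/k$ which is
empty or begins with $\sigma_i$, and $q$ is at most $k$ times the size of the
alphabet.

The \emph{type} of the word records $q$, the letters $\sigma_i$, and the number of
occurrences of each pair of adjacent letters in each $v_i\sigma_i$. The number of
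types is bounded by a polynomial in $N$. For arbitrarily large $N$ there is
therefore a type of probability at least $e^{-(a+\theta/2)N}$ which contains a
word $\omega^*$ with $\Phi(\omega^*)\ge hN$. Let $v_i,\sigma_i$ refer to
$\omega^*$.

Let $\mathcal V_i$ be the set of words $v$ such that $v\sigma_i$ begins with
$\sigma_i$ and has the same pair counts as $v_i\sigma_i$. These words have the
same length and the same letter counts as $v_i$. Moreover
$\prod_i\Prob(\mathcal V_i)\ge e^{-(a+\theta/2)N}$. For an integer $t\ge1$
consider all words
\[
\omega'=(v_{11}\cdots v_{1t}\sigma_1)\cdots(v_{q1}\cdots v_{qt}\sigma_q),
\qquad v_{il}\in\mathcal V_i.
\]
They have length $N_t=t(N-q)+q$, and their total probability is at least
$e^{-(a+\theta/2)Nt}\prod_i\Prob(\omega_1=\sigma_i)$.

Any pair of adjacent letters of $\omega'$ which starts in the $i$th bracket also
occurs in $\omega^*$, starting in $v_i\sigma_i$. The two occurrences have the same
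set $\Sigma$. The sum of $\ell(\cdot,E)$ to the left of the occurrence in
$\omega'$ differs from $t$ times the corresponding sum in $\omega^*$ by at most
$2Mt(N/k+q)$. The same is true of the sums to the right, and of the total sums.
Hence
\[
\Phi(\omega')\ge t\big(hN-2M(N/k+q)\big).
\]
Given a large length $N'$, take the least $t$ with $N_t\ge N'$, and keep the first
$N'$ letters of each $\omega'$. This does not lower the total probability, and it
lowers $\Phi$ by at most $MN$. As $N'\to\infty$ we have $t/N'\to1/(N-q)$. The
claim follows if first $k$ and then $N$ were chosen large enough. \halmos

\pf{Lemma \ref{series}}
For an interval $J=[a,b]\subset I$ and $x,y\in J$,
\begin{equation}\label{restrict}
\begin{split}
[H_I,A]_{xy}-[H_J,A_J]_{xy}={}&{\bf 1}(x=a)A_{a-1,y}+{\bf 1}(x=b)A_{b+1,y}\\
&-{\bf 1}(y=a)A_{x,a-1}-{\bf 1}(y=b)A_{x,b+1},
\end{split}
\end{equation}
where entries with an index outside $I$ are zero. If $J$ belongs to the
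partition, the entries on the right are off-diagonal and have an index in $D_I$.
Summing over $J$ proves the first claim. Next,
\begin{equation}\label{jump}
A_{x+1,x+1}-A_{xx}=[H_I,A]_{x,x+1}-A_{x-1,x+1}+A_{x,x+2}+(V_{x+1}-V_x)A_{x,x+1}.
\end{equation}
So the squares of these jumps, summed over all bonds $\{x,x+1\}\subset D_I$, add
up to at most $C\cS_I(A)$. Between the end points of $J$ the diagonal of $A$
changes by at most $(r(J)\cS_J(A_J))^{1/2}$. Since $r(J)\ge1$, the
Cauchy--Schwarz inequality completes the proof of (i).

For (ii), take $\Pi_G$ from \eqref{proj}. Then $[H,Q_G]=X-X^{\sf T}$ with
\[
X=(1-\Pi_G)e_ae_{a-1}^{\sf T}-\Pi_Ge_be_{b+1}^{\sf T},
\]
and $\|X\|^2=g(G)$. The supports of $X$ and $X^{\sf T}$ are disjoint. \halmos

\pf{Lemma \ref{block}}
Except with probability $Ce^{-c\log^2u}$, the interval in question lies in a fixed
interval of length $\log^2u$. By a union bound it suffices to prove the estimate
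uniformly for non-random $I=[a,b]$ with $n=|I|\le\log^2u$. Fix $s\in(0,\kappa)$,
$\theta\in(0,1/2)$ and an integer $k>\kappa/\theta$. Constants may now depend on
these numbers. In this proof a gap means a maximal interval of $I\setminus D_I$.

{\it Step 1.} We show that there are few resonances. Condition on $D$. Join two
gaps $G,G'$ by an edge if the spectra of $H_G$ and $H_{G'}$ are within
$u^{-\theta}$ of each other. Call a gap \emph{resonant} if it meets an edge. Given
the potential on $G$, the edge is present with probability at most
$2f_+n^2u^{-\theta}$, by Theorem \ref{cgk}. If at least $2k$ gaps are resonant,
the graph contains a forest with $k$ edges. Integrate out the leaves of a given
forest one at a time, and sum over the forests. The probability of this event is
then seen to be at most
\[
n^{2k}(2f_+n^2u^{-\theta})^k\le u^{-\kappa}
\]
for large $u$. Assume from now on that fewer than $2k$ gaps are resonant.

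{\it Step 2.} We bound $r(I)$. Let $\cS_I(A)=1$. For distinct gaps $G,G'$, the
matrix $H_GA_{GG'}-A_{GG'}H_{G'}$ differs from $[H_I,A]_{GG'}$ by off-diagonal
entries of $A$ with an index in $D_I$, as in \eqref{restrict}. So its norm is at
most $C$. If one of the two gaps is not resonant, passing to eigenbases gives
$\|A_{GG'}\|\le Cu^\theta$. Hence
\begin{equation}\label{small}
|A_{xy}|\le Cu^\theta\quad\mbox{for }x\ne y,
\end{equation}
unless $x$ and $y$ lie in the same gap or both lie in resonant gaps.

Mark all sites of $D_I$ except those whose two neighbours both lie in resonant
gaps. The sites $a$ and $b$ are marked. Let $x<x'$ be consecutive marked sites and
put $J=[x+1,x'-1]$. If $J$ is empty, then $|A_{xx}-A_{x'x'}|\le C$ by
\eqref{jump}. Otherwise $J$ is either one non-resonant gap, or a string of
resonant gaps separated by single unmarked sites. In the second case $x-1$ and
$x'+1$ do not lie in resonant gaps, because $x$ and $x'$ are marked. In both
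cases $|J\cap D|\le2k$, and \eqref{small} applies to $A_{y,x-1}$ and $A_{y,x'+1}$
for all $y\in J$.

For $y\in J$ we have
\[
[H_I,A]_{yx}=A_{xx}{\bf 1}(y=x+1)-A_{y,x+1}-A_{y,x-1}-V_xA_{yx}
+\sum_{y'\ne x}H_{yy'}A_{y'x}.
\]
The last two terms involve only off-diagonal entries of the column $x\in D_I$.
Therefore $\|(A_J-A_{xx})e_{x+1}\|\le C\sqrt n\,u^\theta$, and in the same way
$\|(A_J-A_{x'x'})e_{x'-1}\|\le C\sqrt n\,u^\theta$. Also $\|[H_J,A_J]\|\le C$ by
\eqref{restrict}. Now \eqref{relax} gives
\[
(A_{xx}-A_{x'x'})^2\le Cnu^{2\theta}/\tilde g(J).
\]
Summing over consecutive marked sites, we obtain
\begin{equation}\label{rbound}
r(I)\le Cn^3u^{2\theta}(1+Y)^{1/s},\qquad
Y=\sum_{J\subset I}\tilde g(J)^{-s}\,{\bf 1}(|J\cap D|\le2k),
\end{equation}
where $J$ runs over all non-empty subintervals of $I$.

{\it Step 3.} Since $D$ is independent of the potential,
\[
\Exp Y\le n\sum_{l\ge1}(l+1)^{2k}p^{l-2k}\,\Exp\tilde g_l^{-s}\le Cn.
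\]
The series converges by \eqref{same}, because $pe^{\Lambda(s)}<1$. Step 1,
\eqref{rbound} and Markov's inequality give
\[
\Prob(r(I)>u)\le u^{-\kappa}+u^{-s(1-2\theta)+o(1)}.
\]
Let $s\uparrow\kappa$ and $\theta\downarrow0$. \halmos

\section*{References}
{\small\parindent0pt\parskip3pt

Agarwal, K., S. Gopalakrishnan, M. Knap, M. M\"uller, and E. Demler (2015).
Anomalous diffusion and Griffiths effects near the many-body localization
transition. {\em Phys. Rev. Lett.} {\bf 114}, 160401.

Bernardin, C. and F. Huveneers (2013). Small perturbation of a disordered harmonic
chain by a noise and an anharmonic potential. {\em Probab. Theory Related Fields}
{\bf 157}, 301--331.

Carmona, R. and J. Lacroix (1990). {\em Spectral Theory of Random Schr\"odinger
Operators}. Boston: Birkh\"auser.

Combes, J.-M., F. Germinet, and A. Klein (2009). Generalized eigenvalue-counting
estimates for the Anderson model. {\em J. Stat. Phys.} {\bf 135}, 201--216.
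arXiv:0804.3202.

Craig, W. and B. Simon (1983). Subharmonicity of the Lyaponov index. {\em Duke
Math. J.} {\bf 50}, 551--560.

De Roeck, W., F. Huveneers, and S. Olla (2020). Subdiffusion in one-dimensional
Hamiltonian chains with sparse interactions. {\em J. Stat. Phys.} {\bf 180},
678--698. arXiv:1909.07322.

Gaudilli\`ere, A. and C. Landim (2014). A Dirichlet principle for non reversible
Markov chains and some recurrence theorems. {\em Probab. Theory Related Fields}
{\bf 158}, 55--89.

Kingman, J. F. C. (1973). Subadditive ergodic theory. {\em Ann. Probab.} {\bf 1},
883--909.

Nachtergaele, B. and J. Reschke (2021). Slow propagation in some disordered
quantum spin chains. {\em J. Stat. Phys.} {\bf 182}, 12.

Nyrhinen, H. (2015). On real growth and run-off companies in insurance ruin
theory. Preprint, arXiv.

Taylor, S. R. and A. Scardicchio (2021). Subdiffusion in a one-dimensional
Anderson insulator with random dephasing: Finite-size scaling, Griffiths effects,
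and possible implications for many-body localization. {\em Phys. Rev. B}
{\bf 103}, 184202. arXiv:2007.13783.

Turkeshi, X., D. Barbier, L. F. Cugliandolo, M. Schir\`o, and M. Tarzia (2022).
Destruction of localization by thermal inclusions: Anomalous transport and
Griffiths effects in the Anderson and Andr\'e--Aubry--Harper models. {\em SciPost
Phys.} {\bf 12}, 189.

Wu, L.-N., A. Schnell, G. De Tomasi, M. Heyl, and A. Eckardt (2019). Describing
many-body localized systems in thermal environments. {\em New J. Phys.} {\bf 21},
063026. arXiv:1811.06000.

\v Znidari\v c, M. (2010). Exact solution for a diffusive nonequilibrium steady
state of an open quantum chain. {\em J. Stat. Mech.}, L05002.

\v Znidari\v c, M. and M. Horvat (2013). Transport in a disordered tight-binding
chain with dephasing. {\em Eur. Phys. J. B} {\bf 86}, 67. arXiv:1207.5952.

}
\end{document}
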